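# A short proof that large 3-connected cubic graphs have cycles of every length modulo an odd number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyngsie and Merker proved that, for odd $k$, every sufficiently large 3-connected cubic graph has cycles of all lengths modulo $k$. We give a proof in three short lemmas, quoting only the theorems of Menger and Erdős–Szekeres. The same proof works for all 3-connected graphs of bounded degree, and for even $k$ it gives all even or all odd residues.

## 1. Introduction

Graphs are finite and simple. Bollobás [2] proved that, for odd $k$, large average degree forces cycles of all lengths modulo $k$. Gao, Huo, Liu and Ma [4] showed that minimum degree $k+1$ suffices; see Bai, Grzesik, Li and Prorok [1] for a refinement. Thomassen [7] showed that minimum degree 3 suffices if the girth is large. Lyngsie and Merker proved the following result, which needs neither large degree nor large girth.

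**Theorem 1** (Lyngsie and Merker [5]). *For every odd $k$ there is an $N(k)$ such that every 3-connected cubic graph with at least $N(k)$ vertices has cycles of all lengths modulo $k$.*

To our knowledge, theirs is the only previous proof. We give a much shorter proof of a stronger statement.

**Theorem 2.** *For all integers $k\ge1$ and $\Delta\ge3$ there is an $N$ with the following property. If $G$ is 3-connected, has maximum degree at most $\Delta$, and has at least $N$ vertices, then there is an integer $c$ such that, for every integer $j$, $G$ has a cycle of length congruent to $c+2j$ modulo $k$.*

For odd $k$ the numbers $c+2j$ cover all residues, so Theorem 1 follows by taking $\Delta=3$. Theorem 2 also gives the extension to $d$-regular graphs that was suggested, but left open, in [5]. When $4\mid k$ it gives half of all residues, where [5] gives a quarter. For fixed $\Delta$ our bound is $N=2^{2^{O(k^{14})}}$, compared with $2^{2^{O(k^{16})}}$ in [5].

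**What is new in the proof.** We keep an idea from Section 2 of [5]: take a cycle and a disjoint path with many connections between them, make the connections uniform by pigeonholing and the Erdős–Szekeres theorem, and combine local changes of a cycle. In [5] the connections must be paths of length at most 2. Finding them, or a substitute for them, occupies Sections 3–5 of that paper. It requires results on paths through prescribed edges, extensions of a theorem of Fan on paths whose lengths differ by 1 or 2, and a long case analysis of endblocks.

We allow a connection to be a subdivided claw of any size, provided that *one of its three legs is a single edge*. Such claws are easy to find, using a depth-first search tree and Menger's theorem. They are also sufficient. If the legs have lengths $\alpha,\beta,\gamma$, we can change the length of a cycle by $2\alpha+2\beta$, by $2\alpha+2\gamma$ and by $2\alpha+2\beta+2\gamma$ modulo $k$. Combining these changes, we can add twice the length of any one leg, and in particular we can add 2.

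**Tools.** We use the following textbook facts.

* **Menger's theorem.** Any two vertices of a 3-connected graph are joined by three internally disjoint paths. In a 2-connected graph, for every vertex $v$ and every set $A$ of at least two other vertices, there are two paths from $v$ to $A$ that share only $v$ and meet $A$ only in their ends.
* **Depth-first search.** Every connected graph has a rooted spanning tree such that each edge of the graph joins a vertex to one of its ancestors.
* **The Erdős–Szekeres theorem** [3]. Every sequence of $q^2$ distinct numbers has a monotone subsequence of length $q$.

For a path $P$, we write $aPb$ for its subpath between $a$ and $b$.

## 2. Finding a cycle

The first lemma is the standard rerouting argument behind Tutte's theorem on stable bridges (see [8]). Its conclusion is close to the existence of a large wheel minor, for which see Oporowski, Oxley and Thomas [6].

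**Lemma 3.** *Let $m\ge1$, and let $G$ be a 3-connected graph with two vertices $u,v$ at distance more than $2m$. Then $G$ has a cycle $C$ such that some component of $G-V(C)$ has at least $m$ neighbours on $C$.*

*Proof.* Take three internally disjoint $u$–$v$ paths $P,Q_1,Q_2$. Let $W$ be the set of vertices in those components of $G-V(P)$ that meet $Q_1\cup Q_2$. Choose the paths so that $|W|$ is maximum.

We claim that every vertex of $P$ has a neighbour in $W$. This holds for $u$ and $v$. So if the claim fails, there are $a,b\in V(P)$, both with neighbours in $W$, such that the interior $I$ of $aPb$ is nonempty and has no neighbour in $W$.

Since $G-\{a,b\}$ is connected, it contains a path from $I$ to $W$. Just before this path first enters $W$, it is at a vertex of $P$ outside $aPb$. Hence it has a subpath $R$ that avoids $W$, has no interior vertex on $P$, and joins a vertex $p\in I$ to a vertex $q$ of $P$ outside $aPb$. Replace $pPq$ by $R$. The new $u$–$v$ path avoids $W$, so it is internally disjoint from $Q_1$ and $Q_2$. It also misses $a$ or $b$. The new set $W$ contains that vertex as well as the old set $W$, contradicting maximality. This proves the claim.

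Thus each of the at least $2m$ interior vertices of $P$ is joined to the interior of $Q_1$ or of $Q_2$ by a path with no interior vertex in $P\cup Q_1\cup Q_2$. By symmetry, assume that at least $m$ of them are so joined to the interior of $Q_1$. Take $C=P\cup Q_2$ and the component of $G-V(C)$ that contains the interior of $Q_1$. ∎

## 3. Finding a path and many links

Let $C$ be a cycle and $S$ a path disjoint from $C$. A **tripod** is a union of three paths, its *legs*, from a vertex outside $C\cup S$ to three vertices of $C\cup S$, its *feet*, such that:

* the legs are disjoint apart from their common start, and meet $C\cup S$ only in the feet;
* each of $C$ and $S$ contains a foot;
* at least one leg is a single edge.

A **link** is either a tripod or an edge between $C$ and $S$. The feet of such an edge are its two ends.

**Lemma 4.** *Let $G$ be 3-connected with maximum degree at most $\Delta$, let $C$ be a cycle in $G$, and let $n\ge 1$. Suppose that a component $B$ of $G-V(C)$ has at least $\Delta^{3\Delta n}$ neighbours on $C$. Then there is a path $S$ in $B$ with $n$ pairwise vertex-disjoint links between $C$ and $S$.*

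*Proof.* Let $T$ be a depth-first search tree of $B$. Extend it to a rooted tree $T^+\subseteq G$ by attaching each neighbour of $B$ on $C$ as a leaf. The *weight* of a vertex of $T^+$ is the number of its descendants on $C$, where a vertex counts as its own descendant.

Walk down $T^+$ from the root, always moving to a child of largest weight, until a vertex of $C$ is reached. Let $S$ be this path without its last vertex. Along the walk the weight falls from at least $\Delta^{3\Delta n}$ to 1. It falls only when we leave a vertex that has a second child of positive weight, and then by a factor of at most $\Delta$. So at least $3\Delta n$ vertices $s$ of $S$ have a child $v_s$ of positive weight that is not on the walk. We construct a link for each such $s$.

If $v_s\in V(C)$, take the edge $sv_s$. Otherwise let $K_s$ be the set of descendants of $v_s$ in $T$. The sets $K_s$ are pairwise disjoint, and each is connected and has a neighbour on $C$. All proper ancestors of $v_s$ lie on $S$. By the depth-first search property, every edge leaving $K_s$ therefore ends on $C\cup S$.

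Since $G-s$ is 2-connected, it has two paths from $v_s$ to $(C\cup S)-s$ that share only $v_s$ and meet $C\cup S$ only in their ends. Apart from these ends, they lie in $K_s$. We may assume that one of them ends on $C$. Indeed, if neither does, follow a path from $C$ through $K_s$ towards $v_s$ until it first meets one of the two paths, at $w$ say, and use it to replace the part of that path after $w$. The two paths and the edge $v_ss$ now form a tripod.

These links are edge-disjoint and can share only feet, so each meets at most $3(\Delta-1)$ others. A greedy choice gives $n$ pairwise vertex-disjoint links. ∎

## 4. Many links give many lengths

**Lemma 5.** *Let $k\ge1$, $r=9k+2$ and $n=3k^6r^8$. Suppose that a graph contains a cycle $C$, a path $S$ disjoint from $C$, and $n$ pairwise vertex-disjoint links between them. Then there is an integer $c$ such that, for every $j$, the graph has a cycle of length congruent to $c+2j$ modulo $k$.*

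*Proof.* Number the vertices consecutively around $C$ and then along $S$, and identify each vertex with its number. If $p,q$ are both on $C$ or both on $S$, let $[p,q]$ be the path through the consecutive numbers from $p$ to $q$. It has length $|p-q|$. If $p,q$ are feet of the same link, let $\langle p,q\rangle$ be the path between them in that link.

Name the feet of a tripod $x,y,z$, where $y<z$ lie on one of $C,S$ and $x$ lies on the other. Let $\alpha,\beta,\gamma$ be the lengths of the legs ending at $x,y,z$. For a link that is an edge, let $x$ be its end on $S$, let $y=z$ be its end on $C$, and put $(\alpha,\beta,\gamma)=(1,0,0)$. In either case the paths $\langle x,y\rangle$, $\langle x,z\rangle$, $\langle y,z\rangle$ have lengths $\alpha+\beta$, $\alpha+\gamma$, $\beta+\gamma$, and one of $\alpha,\beta,\gamma$ equals 1.

**Step 1: uniform links.** There are three kinds of link: edges, tripods with $x$ on $S$, and tripods with $x$ on $C$. Choose $r^8$ links of the same kind that agree in $(x,y,z,\alpha,\beta,\gamma)$ modulo $k$, and order them by increasing $y$. Two applications of the Erdős–Szekeres theorem leave $r^2$ links along which $x$ and $z$ are also monotone.

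Among their $r^2$ intervals $[y,z]$, either $r$ have a common vertex or $r$ are pairwise disjoint. (If no vertex lies in $r$ intervals, greedy colouring from left to right splits them into fewer than $r$ classes of disjoint intervals.) Keep these $r$ links. Put $t=9k$ and call them $L_0,\dots,L_{t+1}$ in order, with feet $x_i,y_i,z_i$. From now on $\alpha,\beta,\gamma$ denote the common residues modulo $k$.

**Step 2: a base cycle $D$.**

*Case A: the intervals are disjoint.* Then $y_0\le z_0<y_1\le z_1<\cdots$. If these vertices are on $C$, let $D=C$. If they are on $S$, obtain $D$ from $C$ by replacing $[x_0,x_{t+1}]$ with the path
$$\langle x_0,y_0\rangle\,[y_0,y_{t+1}]\,\langle y_{t+1},x_{t+1}\rangle.$$
Either way, $D$ contains $[y_1,z_t]$.

*Case B: the intervals have a common vertex.* As the links are disjoint, they are then tripods, and $y_i<z_j$ for all $i,j$. So the paths $[y_0,y_{t+1}]$ and $[z_0,z_{t+1}]$ are disjoint. Let $D$ be the cycle that they form with $\langle y_0,z_0\rangle$ and $\langle y_{t+1},z_{t+1}\rangle$.

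In both cases $D$ avoids $[x_1,x_t]$, and for $1\le i\le t$ it meets $L_i$ only in $y_i$ and $z_i$.

**Step 3: three moves.** Split $L_1,\dots,L_t$ into $3k$ consecutive triples. At each triple we may modify $D$ by one of three moves, written here for the triple $L_1,L_2,L_3$.

| Move | Remove | Insert | Change in length mod $k$ |
|---|---|---|---|
| 1 | $[y_1,y_2]$ | $\langle y_1,x_1\rangle[x_1,x_2]\langle x_2,y_2\rangle$ | $2\alpha+2\beta$ |
| 2 | $[z_1,z_2]$ | $\langle z_1,x_1\rangle[x_1,x_2]\langle x_2,z_2\rangle$ | $2\alpha+2\gamma$ |
| 3, Case A | $[z_1,y_2]$ and $[y_3,z_3]$ | $\langle z_1,x_1\rangle[x_1,x_2]\langle x_2,y_2\rangle$ and $\langle y_3,z_3\rangle$ | $2\alpha+2\beta+2\gamma$ |
| 3, Case B | $[y_1,y_2]$ and $[z_2,z_3]$ | $\langle y_1,x_1\rangle[x_1,x_3]\langle x_3,z_3\rangle$ and $\langle z_2,y_2\rangle$ | $2\alpha+2\beta+2\gamma$ |

To check the last column, note that all paths $[x_i,x_j]$, $[y_i,y_j]$ and $[z_i,z_j]$ have length divisible by $k$. The total length $(y_2-z_1)+(z_3-y_3)$ removed by move 3 in Case A is also divisible by $k$. So only the paths inside links contribute.

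Moves at different triples use disjoint links, disjoint parts of $[x_1,x_t]$ and disjoint parts of $D$. Making at most one move at each triple always gives a single cycle:

* In Case A, each move replaces subpaths of $D$ by paths with the same ends.
* In Case B, each move turns $[y_1,y_3]\cup[z_1,z_3]$ into another pair of disjoint paths from $\{y_1,z_1\}$ to $\{y_3,z_3\}$. So after all moves we still have two disjoint paths from $\{y_0,z_0\}$ to $\{y_{t+1},z_{t+1}\}$. However their ends are paired, $\langle y_0,z_0\rangle$ and $\langle y_{t+1},z_{t+1}\rangle$ close them into one cycle.

Let $c$ be the length of $D$, and let $d_1,d_2,d_3\in\mathbb Z_k$ be the changes caused by the three moves. With $3k$ triples, we can independently use each move any number of times from $0$ to $k-1$. Hence $c+h$ is a cycle length modulo $k$ for every $h$ in the subgroup of $\mathbb Z_k$ generated by $d_1,d_2,d_3$. This subgroup contains
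$$2\alpha=d_1+d_2-d_3,\qquad 2\beta=d_3-d_2,\qquad 2\gamma=d_3-d_1 .$$
One of $\alpha,\beta,\gamma$ is 1, so it contains 2. ∎

## 5. Proof of Theorem 2

Put
$$n=3k^6(9k+2)^8,\qquad m=\Delta^{3\Delta n},\qquad N=\Delta^{2m+1}.$$
At most $1+\Delta+\dots+\Delta^{2m}<N$ vertices lie within distance $2m$ of a given vertex, so $G$ has two vertices at distance more than $2m$. Lemma 3 gives a cycle $C$ and a component of $G-V(C)$ with at least $m$ neighbours on $C$. Lemma 4 then gives a path $S$ and $n$ disjoint links, and Lemma 5 gives the required cycles. ∎

**Remarks.** The degree bound cannot be dropped, since the graphs $K_{3,q}$ have only cycles of lengths 4 and 6. By [5, Section 6], 3-connectivity cannot be weakened to 2-connectivity. For even $k$, bipartite graphs show that one cannot guarantee more than half of the residues. We do not decide whether $c$ can always be taken even, which [5] considers plausible for cubic graphs.
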